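\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\newcommand{\SAP}{\mathsf{SAP}}
\newcommand{\zone}{\mathsf{zone}}
\newtheorem{new-claim}{Claim}

\begin{document}
\title{Online Matchings and Shortest Augmenting Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Let $G=(A\cup B,E)$ be a bipartite graph where the $n$ nodes of $A$ arrive one at a time. A maximum matching has to be
maintained throughout, and we pay whenever a node of $A$ is moved to a new partner. The natural algorithm
augments along a shortest augmenting path after each arrival. Chaudhuri, Daskalakis, Kleinberg, and Lin conjectured in 2009
that it makes $O(n\log n)$ moves in total. Bernstein, Holm, and Rotenberg proved an upper bound of $O(n\log^2 n)$.

We show that the conjecture is false: the algorithm can be forced to make $\Omega(n\log^2 n/(\log\log n)^2)$ moves.
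So its worst-case cost is $n(\log n)^{2-o(1)}$. The lower bound holds in graphs of maximum degree~3 and for every online
rule, deterministic or randomized, that breaks ties between shortest paths.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Let $G=(A\cup B,E)$ be a bipartite graph. The nodes of $B$ are {\em servers} and are known at the outset. The $n$ nodes of $A$
are {\em clients} and arrive one by one, each along with its edges. After every arrival we must hold a maximum matching in the
graph seen so far. This may require moving a matched client to another server. Such a move is a {\em replacement}, and the goal
is to make few replacements in total. The problem was introduced by Grove, Kao, Krishnan, and Vitter~\cite{GKKV95}. It arises in
job scheduling, data storage, and hashing, where every request must be served and moving a request is expensive.

\paragraph{\bf Shortest augmenting paths.}
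The most natural algorithm makes as few replacements as it can at each step.

\begin{definition}
\label{def:sap}
When a client arrives, the algorithm $\SAP$ augments the current matching along a shortest augmenting path that starts at this
client, if there is such a path. A {\em tie-breaking rule} chooses among the shortest paths. The rule may be randomized and may
depend on everything revealed so far.
\end{definition}

Every algorithm needs $\Omega(n\log n)$ replacements in the worst case~\cite{GKKV95}. Chaudhuri, Daskalakis, Kleinberg, and
Lin~\cite{CDKL09} conjectured that $\SAP$ meets this bound; see also~\cite{BLSZ18}.

\begin{conjecture}[\cite{CDKL09}]
\label{conj:sap}
For every bipartite graph and every arrival order, $\SAP$ makes $O(n\log n)$ replacements.
\end{conjecture}

Bernstein, Holm, and Rotenberg~\cite{BHR19} came within a factor $\log n$ of the conjecture. They proved that $\SAP$ makes
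$O(n\log^2 n)$ replacements, however ties are broken, and they left open whether the second logarithm is needed.
Our main theorem shows that almost all of it is needed.

\begin{theorem}
\label{thm:first}
For every sufficiently large $n$, there is a random online instance with $n$ clients, $n$ servers, and maximum degree~3 such
that $\SAP$, with any tie-breaking rule, makes
\[ \Omega\left(\frac{n\log^2 n}{(\log\log n)^2}\right) \]
replacements with probability at least $1/2$.
\end{theorem}

The distribution does not depend on the rule. By averaging, every rule has a fixed instance on which its expected cost obeys this
lower bound. Thus Conjecture~\ref{conj:sap} is false, and no choice of tie-breaking rule rescues it. Together with~\cite{BHR19},
Theorem~\ref{thm:first} shows that the worst-case cost of $\SAP$ is $n(\log n)^{2-o(1)}$.

Two questions remain. There is still a factor $(\log\log n)^2$ between the two bounds for $\SAP$. Also, we do not rule out that
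some other algorithm makes $O(n\log n)$ replacements. Our result says that such an algorithm must sometimes make more
replacements than the current arrival requires.

\paragraph{\bf Background.}
The bound $O(n\log n)$ is known in several special cases. It can be achieved when clients have degree at most~2~\cite{GKKV95}, so
the degree in Theorem~\ref{thm:first} is the first one beyond that result. It holds for $\SAP$ in expectation when clients arrive
in random order~\cite{CDKL09}, and it holds for $\SAP$ on trees~\cite{BLSZ18}. It also holds offline, where each augmentation uses
a path that is shortest over {\em all} unmatched clients; this follows from the analysis of Hopcroft and Karp~\cite{HK73}.

For general graphs and adversarial order, the first subquadratic bound was $O(n\sqrt n)$, due to Bosek, Leniowski, Sankowski, and
Zych~\cite{BLSZ14}. The $O(n\log^2 n)$ bound of~\cite{BHR19} was later extended to matroid intersection~\cite{BGHKS24}.
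We know of no earlier lower bound for $\SAP$ that exceeds $n\log n$ by an unbounded factor.

\paragraph{\bf Our Techniques.}
Our dual certificates resemble those in Kavitha's work on popular maximum matchings~\cite{Kav14,Kav20}. There the nodes are placed in integer
{\em levels} so that matching edges stay within a level and no edge descends by more than one level. An augmenting path then has
to pass through every level. In~\cite{Kav20} these levels are identified with an LP-dual solution, and the main step goes from the
dual to the primal: given the levels, a matching that realizes them is built in an auxiliary graph.

For each arrival in our instance we give a level function, and we show that this function is
feasible and the only way to descend at full speed is along one long path. We also use the gadget in the auxiliary graph
of~\cite{Kav20}, a chain of copies of a node separated by dummy nodes, whose two-copy version appears in~\cite{CK18}.
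Long chains make replacements expensive and short chains keep degrees at~3.

Two logarithms have to be gained. The first comes from a {\em sweep}. We index long paths by the points of a $k$-dimensional grid
and present requests in lexicographic order. Each request is forced through $k$ of these paths, and a typical path is reversed $k$
times. The second comes from running sweeps at $k$ length scales on the same paths. The connections used by an earlier sweep
are left pointing backwards in lexicographic order, so they give no shortcut to a later sweep. We can afford
$k=\Theta(\log n/\log\log n)$.

Sending shortest paths back and forth over common edges is familiar from Zadeh's examples for the Edmonds--Karp
algorithm~\cite{Zad72}, and reusing paths at growing scales is the idea behind the lower bound of~\cite{GKKV95}.
What is new here is the sweep, together with a certificate that allows sweeps to be nested.

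\section{Networks and Matchings}
\label{sec:char}
It is easier to describe the construction in a directed graph. In this section we set up that model and then translate it to
online matchings.

A {\em network} is a directed multigraph with some nodes marked as {\em sinks}. Initially every sink has exactly one incident arc,
which enters it, and every sink is {\em live}. A {\em route} is a directed path from a non-sink node to a live sink. To
{\em serve} a route, we reverse all its arcs; its sink is then no longer live.

A route is {\em forced} if it is the unique shortest path from its first node to the set of live sinks. A {\em schedule} for a
network with $h$ sinks is a sequence $R_1,\ldots,R_h$ such that each $R_j$ is a forced route once $R_1,\ldots,R_{j-1}$ have been
served. The {\em length} of the schedule is $\sum_j|R_j|$, where $|R_j|$ is the number of arcs in $R_j$.

Given an integer function $\pi$ on the nodes, call an arc $(u,v)$ {\em tight} if $\pi(u)=\pi(v)+1$. We say $\pi$ is a
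{\em dual certificate} for a route $R$ if the following hold in the current network.
\begin{enumerate}
\item[(1)] $\pi(z)=0$ for every live sink $z$.
\item[(2)] $\pi(u)\le\pi(v)+1$ for every arc $(u,v)$.
\item[(3)] Every arc $(u,v)$ of $R$ is tight, and it is the only tight arc leaving $u$.
\end{enumerate}
Conditions~(1) and (2) say that $\pi$ is feasible for the dual of the shortest path LP.

\begin{lemma}
\label{lem:cert}
A route that has a dual certificate is forced.
\end{lemma}
\begin{proof}
Let $R$ start at $v$. By (1) and (3), $|R|=\pi(v)$. By (1) and (2), every walk from $v$ to a live sink has at least $\pi(v)$
arcs, with equality only if all its arcs are tight. By (3), such a walk is $R$. \qed
\end{proof}

\noindent{\bf An auxiliary instance $G^*$.}
Let $D$ be an acyclic network with $m$ arcs and $h\ge 1$ sinks, and let $R_1,\ldots,R_h$ be a schedule for it. Note that $h\le m$.
Fix an integer $\lambda>20m^2$. The bipartite graph $G^*$ consists of the following pieces. Different pieces are joined only at
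special servers called {\em ports}.
\begin{itemize}
\item Each arc becomes a {\em wire}. This is a path with $\lambda$ clients and $\lambda-1$ servers. Its two end clients correspond
to the two endpoints of the arc, and each is joined to a port of its endpoint.
\item Each route $R_j$ gives a {\em request}. This is a client whose only neighbor is a port of the first node of $R_j$.
\item Each sink becomes a {\em reservoir}. This is a path with $2h$ servers and $2h-1$ clients. Its port is one of its servers,
chosen uniformly at random and independently for each sink.
\item Each non-sink node $v$ becomes a {\em switch}, described next. It has a separate port for every arc incident to $v$ and for
every route that starts at $v$.
\end{itemize}

\paragraph{\bf The switches.}
Let $d$ be the number of ports of $v$, let $\kappa$ be the initial out-degree of $v$, and let $\rho=d-\kappa$. The switch has ports
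$b_{0,1},\ldots,b_{0,d}$. For $1\le i\le\rho$ and $1\le j\le d$, it also has:
\begin{itemize}
\item a client $a_{i,j}$ and a server $b_{i,j}$, joined by an edge;
\item a dummy client adjacent to $b_{i-1,j}$ and $b_{i,j}$;
\item if $j<d$, a dummy server adjacent to $a_{i,j}$ and $a_{i,j+1}$.
\end{itemize}
So the switch has $2\rho d$ clients and $2\rho d+\kappa$ servers.

\begin{new-claim}
\label{clm:switch}
If any $\kappa$ ports are deleted from the switch, the rest of it has a perfect matching.
\end{new-claim}
\begin{proof}
Row $i$ is the path formed by $a_{i,1},\ldots,a_{i,d}$ and the dummy servers between them. Column $j$ is the path formed by
$b_{0,j},\ldots,b_{\rho,j}$ and the dummy clients between them. Pair the $\rho$ rows with the $\rho$ columns whose ports remain,
and match $a_{i,j}$ to $b_{i,j}$ whenever row $i$ is paired with column $j$. Now every row has lost exactly one non-dummy node, and
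so has every column. What remains of each of these paths has a perfect matching. \qed
\end{proof}

The graph $G^*$ has maximum degree~3. The values of $d$ sum to at most $2m+h\le 3m$, so the switches have at most $18m^2$ clients
in all. The reservoirs and requests have $2h^2\le 2m^2$ clients. Thus at most $20m^2$ clients lie outside the wires, and $G^*$ has
at most $2\lambda m$ clients. It has equally many servers: the switches have a surplus of $m$ servers, the wires a deficit of $m$,
the reservoirs a surplus of $h$, and the requests a deficit of $h$.

\paragraph{\bf The arrival order.}
The clients of the reservoirs and switches arrive first. Next we go through the nodes of $D$ in reverse topological order. For each
node we present the wires of its outgoing arcs one after another, with the clients of a wire arriving from head to tail.
Finally, the requests arrive in the order of the schedule.

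\begin{theorem}
\label{thm:simulate}
If the schedule has length $Z$, then with probability at least $1/2$, $\SAP$ makes at least $\lambda Z$ replacements on $G^*$.
This holds for every tie-breaking rule.
\end{theorem}
\begin{proof}
Say that a matching {\em represents} a state of the network if:
\begin{itemize}
\item every client that has arrived is matched;
\item every server is matched, except for one in the reservoir of each live sink;
\item in each wire, the end client at the current tail of the arc is matched to its port, and the other clients are matched to the
servers of the wire.
\end{itemize}

\noindent{\em Before the requests.}
The clients of the reservoirs and switches have neighbors only in their own pieces, and all of them get matched (for switches,
by Claim~\ref{clm:switch}). This leaves one free server in each reservoir. Nothing about the random ports has been revealed yet.
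So with probability at least $1-h/(2h)=1/2$, no reservoir has its port free. We assume this from now on.

We show by induction that each wire gets matched as required, with no change outside this wire and the switch at its tail.
Consider the wire of an arc $(u,v)$. Its port at $v$ is already matched. Indeed, either $v$ is a sink, or all wires leaving $v$
have arrived and have filled the switch of $v$. Hence each of the first $\lambda-1$ clients of the wire has exactly one free
neighbor, namely the next server of the wire, and $\SAP$ matches it there.

Let $c$ be the last client of the wire and let $p$ be its port at $u$. Let $Q$ be the set of ports of $u$ that are matched to
earlier wires. Then $|Q|$ is less than the out-degree of $u$. By Claim~\ref{clm:switch}, the clients of the switch have a matching
that avoids $Q\cup\{p\}$. Add the edge $(c,p)$ to it and take the symmetric difference with the current matching of these clients.
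This yields an augmenting path from $c$ that stays in the switch, so it makes at most $18m^2$ replacements. Any other kind of
augmenting path from $c$ has to run through a whole wire, so it makes at least $\lambda-1\ge 20m^2$ replacements. Thus $\SAP$
stays in the switch and matches $c$ to $p$. Once all wires have arrived, the matching represents the initial state of $D$.

\smallskip

\noindent{\em The requests.}
Suppose the matching represents the state in which $R=R_j$ is forced, and the request of $R$ arrives. An augmenting path can enter
a wire only at the current tail of its arc, and it must then run to the head, moving all $\lambda$ clients of the wire. It ends
in the reservoir of a live sink. So the wires that it crosses form a walk from the first node of $R$ to a live sink. If this walk
is not $R$, then it has more than $|R|$ arcs, and the path makes at least $\lambda(|R|+1)$ replacements.

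We now exhibit an augmenting path whose walk is $R$. Let $v$ be a non-sink node of $R$, and let $Q$ be the set of ports of $v$
matched to clients outside its switch. Since all servers of the switch are matched, $|Q|$ equals the initial out-degree of $v$.
We need to enter the switch at some port $p\notin Q$ and leave it at some port $p'\in Q$. Apply Claim~\ref{clm:switch} to
$(Q\setminus\{p'\})\cup\{p\}$. The symmetric difference with the current matching inside the switch contains an alternating path
from $p$ to $p'$ that starts with a current matching edge. In the final reservoir, the subpath from the port to the free server
is alternating. Joining these paths with the wires of $R$ gives an augmenting path with at most
$\lambda|R|+20m^2<\lambda(|R|+1)$ replacements.

Hence the walk of every shortest augmenting path is $R$. So $\SAP$ makes at least $\lambda|R|$ replacements, and the new matching
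represents the state after serving $R$. Summing over the schedule proves the theorem. \qed
\end{proof}

It remains to find an acyclic network with $m$ arcs and a schedule much longer than $m\log m$. This is where we use dual
certificates.

\section{Dual Certificates}
\label{sec:dual}
Fix an even integer $k\ge 2$ and let $r=4k^2$. Vectors in $\mathbb{Z}^k$ are called {\em points}. We order them
lexicographically, with the first coordinate most significant, and denote this order by $\prec$. Let $T=\{1,\ldots,r\}^k$. For
$t\in T$ and $0\le i\le k$, let
\[ t^i=(t_1,\ldots,t_i,\ t_{i+1}+1,\ldots,t_k+1). \]
So $t=t^k\prec t^{k-1}\prec\cdots\prec t^0$. Let $X=\{t^i: t\in T,\ 1\le i\le k\}$. We call $i\in\{1,\ldots,k\}$ a {\em stage} of
$x\in X$ if $x=t^i$ for some $t\in T$. A point is {\em inner} if it lies in $\{2,\ldots,r\}^k$. Each of $1,\ldots,k$ is a stage of
every inner point.

We begin with the case of a single length scale.

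\paragraph{\bf The sweep of an interval.}
Let $I=\{\alpha,\ldots,\beta\}$ be an interval of $w\ge 2$ integers, which we call {\em positions}. Put $q_i=\alpha$ for odd $i$
and $q_i=\beta$ for even $i$. The {\em sweep} of $I$ is the following network.
\begin{itemize}
\item Each $x\in X$ has a {\em track}. This is a path on the nodes $(x,\alpha),\ldots,(x,\beta)$. Initially all its arcs point
towards position $q_i$, where $i$ is the least stage of $x$.
\item Each $t\in T$ has a sink $z_t$. We assign to it the point $t^0$ and the position $\alpha$.
\item For $t\in T$ and $1\le i\le k$, there is an arc called {\em hop $(t,i)$}. It goes from $(t^i,q_i)$ to $(t^{i-1},q_i)$ if
$i\ge 2$, and from $(t^1,q_1)$ to $z_t$ if $i=1$.
\end{itemize}
Every node has a point and a position. A track arc keeps the point and changes the position by~1. A hop keeps the position and,
until it is reversed, goes to a larger point.

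\paragraph{\bf The routes.}
For $t\in T$, the route $R_t$ starts at $(t,\alpha)$. For $i=k,k-1,\ldots,1$ in turn, it runs along the whole track of $t^i$ from
$q_{i+1}$ to $q_i$ and then takes hop $(t,i)$. It ends at $z_t$ and has $kw$ arcs. We serve these routes in increasing order
of~$t$.

\begin{lemma}
\label{lem:routes}
When the turn of $t$ comes, all arcs of $R_t$ point along $R_t$. The track of an inner point is directed towards $\alpha$ both
before and after the sweep.
\end{lemma}
\begin{proof}
Every hop belongs to just one route, so we only need to consider tracks. The number $i$ is a stage of $x$ if and only if
$x_1,\ldots,x_i\in\{1,\ldots,r\}$ and $x_{i+1},\ldots,x_k\in\{2,\ldots,r+1\}$. The first condition is preserved when $i$ decreases
and the second when $i$ increases. So the stages of $x$ are consecutive integers.

If $x=t^i=s^{i+1}$, then $s$ is obtained from $t$ by adding~1 to coordinate $i+1$, and so $t\prec s$. Hence the track of $x$ is used
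at its stages in increasing order. It is directed correctly for the first of them. Its use at stage $i$ leaves it directed towards
$q_{i+1}$, as stage $i+1$ requires. The track of an inner point starts out directed towards $q_1=\alpha$ and is reversed $k$ times,
and $k$ is even. \qed
\end{proof}

\paragraph{\bf The levels.}
Fix $t\in T$. For a point $x\preceq t$, let $\zone_t(x)=k$. For $x\succ t$, let $\zone_t(x)$ be the length of the longest common
prefix of $x$ and $t$. For $q\in I$, define
\begin{equation*}
\pi_t(x,q)=\begin{cases} 0 & \text{if $\zone_t(x)=0$;}\\
(i-1)w+1+|q-q_i| & \text{if $\zone_t(x)=i\ge 1$.}\end{cases}
\end{equation*}
The values in zone $i\ge1$ range from $(i-1)w+1$ at position $q_i$ to $iw$ at position $q_{i+1}$.

\begin{lemma}
\label{lem:levels}
The function $\pi_t$ has the following properties.
\begin{enumerate}
\item[(a)] Its values lie in $\{0,\ldots,kw\}$, and changing the position by~1 changes the value by at most~1.
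\item[(b)] If $y\prec x$, then $\pi_t(y,q)\ge\pi_t(x,q)$ for all $q\in I$.
\item[(c)] Let $s\in T$ with $s\succeq t$. Then $\pi_t(s^0,\alpha)=0$. For $1\le i\le k$, the difference
$\pi_t(s^i,q_i)-\pi_t(s^{i-1},q_i)$ is $1$ if $\zone_t(s^i)=i$, and it is $0$ otherwise.
\item[(d)] $\zone_t(t^i)=i$ for $0\le i\le k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Property~(a) is immediate from the definition. If $t\prec y\prec x$, then $y$ shares with $t$ every prefix that $x$ shares with $t$.
So $y\prec x$ always implies $\zone_t(y)\ge\zone_t(x)$. Within a zone the value depends only on the position, and higher zones have
higher values. This gives (b).

Let $s\succeq t$ and let $j\le k$ be the length of the longest common prefix of $s$ and $t$. We claim that
\[ \zone_t(s^i)=\min(i,j)\qquad\text{for } 0\le i\le k. \]
If $j<i$, then $s^i$ agrees with $s$ in the first $j+1$ coordinates, so its zone is $j$. If $i\le j$ and $i<k$, then $s^i$ agrees
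with $t$ in the first $i$ coordinates, and its next coordinate is $s_{i+1}+1>t_{i+1}$; so its zone is $i$. If $i=j=k$, then $s^i=t$.
This proves the claim. Taking $s=t$ gives (d), and taking $i=0$ gives the first part of (c).

If $j<i$, then $s^i$ and $s^{i-1}$ are both in zone $j$, and the difference in (c) is~0. If $j\ge i$, then their zones are $i$ and
$i-1$, and their values at position $q_i$ are $(i-1)w+1$ and $(i-1)w$. \qed
\end{proof}

\begin{theorem}
\label{thm:sweep}
In the sweep of $I$, when the turn of $t$ comes, the function $\pi_t$ (evaluated at the point and position of each node) is a dual
certificate for $R_t$.
\end{theorem}
\begin{proof}
The live sinks are the $z_s$ with $s\succeq t$, so (1) follows from (c). There are three kinds of arcs.
\begin{itemize}
\item A track arc satisfies (2) by (a).
\item A hop $(s,i)$ with $s\prec t$ has been reversed, so it goes to a smaller point at the same position. By (b), it satisfies (2)
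and is not tight.
\item A hop $(s,i)$ with $s\succeq t$ satisfies (2) by (c), and it is tight if and only if $\zone_t(s^i)=i$.
\end{itemize}

For (3), consider a node $u$ on the track of $t^i$. By (d) this track is in zone $i$, and by Lemma~\ref{lem:routes} it is directed
towards $q_i$. So if $u$ is not at position $q_i$, then exactly one track arc leaves $u$, and this arc is tight. If $u$ is at
position $q_i$, then no track arc leaves $u$, and hop $(t,i)$ is tight.

Suppose a tight hop $(s,j)$ leaves $u$. Then $s^j=t^i$ and $j=\zone_t(s^j)=i$. So $s=t$, the hop is $(t,i)$, and $u$ is at position
$q_i$. Thus the only tight arc leaving $u$ is the next arc of $R_t$. \qed
\end{proof}

\subsection{The general case}
A sweep reverses each inner track $k$ times and then leaves it as it found it. We now run many sweeps on common tracks.

\paragraph{\bf The intervals.}
Let $\ell=r^{k+1}$. The interval $\{0,\ldots,\ell-1\}$ has {\em rank} $k+1$. For $p=k,\ldots,1$, cut every interval of rank $p+1$
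into $r$ consecutive blocks of $r^p$ positions. Discard the first $k+1$ blocks and the last block. The other $r-k-2$ blocks are the
{\em children} of this interval, and they have rank $p$. We picture positions as increasing from left to right.

\paragraph{\bf The network $D_k$.}
Every inner point $x$ has a {\em line}. This is a path on the nodes $(x,0),\ldots,(x,\ell-1)$ with all arcs pointing left. For every
interval $I$ of rank at most $k$, we add the sweep of $I$. In this sweep, the track of an inner point is the part of its line at the
positions of $I$. The other tracks, the hops, and the sinks are new, and we call them {\em private} to $I$. Note that the private
arcs of $I$ meet the lines only at the two end positions of $I$.

The network $D_k$ is acyclic. Indeed, hops increase the point, and the remaining arcs form disjoint directed paths, each with a
single point.

We carry out the sweeps in increasing order of rank, and from left to right within a rank. By Lemma~\ref{lem:routes} and induction,
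all line arcs point left whenever a sweep begins. So Lemma~\ref{lem:routes} applies to every sweep.

\begin{theorem}
\label{thm:main}
The routes of these sweeps, in this order, form a schedule for $D_k$.
\end{theorem}
\begin{proof}
Consider the turn of $R_t$ in the sweep of $I=\{\alpha,\ldots,\beta\}$. Let $w=|I|$ and let $\alpha'$ be the leftmost position of
the parent of $I$. Because of the discarded blocks, $\alpha-1-\alpha'\ge kw$, and $\beta$ is not the last position of the parent.
All line arcs that are not within $I$ point left. The sweeps of the descendants of $I$ are finished, and so are those of the
siblings to the left of $I$ and of their descendants.

Partition the nodes into three sets and define $\pi$ as follows.
\begin{itemize}
\item $V_1$ consists of the line nodes with positions in $I$, and the private nodes of $I$ and of its descendants. A node of $V_1$
with point $x$ and position $q$ gets the value $\pi_t(x,q)$, where $\pi_t$ is defined with respect to $I$.
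\item $V_2$ consists of the line nodes with positions strictly between $\alpha'$ and $\alpha$, and the private nodes of the siblings
to the left of $I$ and of their descendants. A node of $V_2$ with position $q$ gets the value $\min(kw,\,q-\alpha')$.
\item $V_3$ consists of all other nodes. They get the value $0$.
\end{itemize}
An interval not mentioned in the definition of $V_1$ or $V_2$ has no end position in $\{\alpha'+1,\ldots,\beta\}$. So its private
arcs have both endpoints in $V_3$. Thus only line arcs join different sets.

We show that $\pi$ is a dual certificate for $R_t$. The live sinks in $V_1$ are private to $I$, and they have value~0 by
Theorem~\ref{thm:sweep}. There is no live sink in $V_2$. So (1) holds. We check (2) according to the tail of the arc.

\smallskip

\noindent{\em Tail in $V_3$.} The tail has value~0 and $\pi$ is non-negative, so (2) holds.

\smallskip

\noindent{\em Tail in $V_2$.} The line arcs between positions $\alpha-1$ and $\alpha$ point left. So the head is either in $V_2$ or
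is a line node at position $\alpha'$. In both cases its value is $\min(kw,\,q-\alpha')$, where $q$ is its position. An arc changes
the position by at most~1, so (2) holds.

\smallskip

\noindent{\em Tail in $V_1$.} The arcs of the sweep of $I$ were checked in Theorem~\ref{thm:sweep}. The line arcs between positions
$\beta$ and $\beta+1$ point into $V_1$. Three kinds of arcs remain.
\begin{itemize}
\item A line arc from position $\alpha$ to position $\alpha-1$ has a head of value $kw$. By Lemma~\ref{lem:levels}(a), it satisfies
(2) and is not tight.
\item A hop of a descendant of $I$ has been reversed. So it goes to a smaller point at the same position. By
Lemma~\ref{lem:levels}(b), it satisfies (2) and is not tight.
\item An arc of a private track of a descendant satisfies (2) by Lemma~\ref{lem:levels}(a). It is not incident to any node of $R_t$.
\end{itemize}

None of these is a tight arc leaving a node of $R_t$. So (3) carries over from Theorem~\ref{thm:sweep}, and $R_t$ is forced by
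Lemma~\ref{lem:cert}. Finally, every sink of $D_k$ is the end of exactly one route. \qed
\end{proof}

\subsection{A lower bound for shortest augmenting paths}
Let $N=r^k\ell=r^{2k+1}$.

\begin{lemma}
\label{lem:count}
The network $D_k$ has at most $3N$ arcs, and its schedule has length at least $k^2N/2$.
\end{lemma}
\begin{proof}
The lines have fewer than $r^k\ell=N$ arcs. Since $X\subseteq\{1,\ldots,r+1\}^k$, the number of points of $X$ that are not inner is
at most
\[ (r+1)^k-(r-1)^k\ \le\ 2k(r+1)^{k-1}\ \le\ 4kr^{k-1}. \]
Intervals of equal rank are disjoint, and sweeps occur at $k$ ranks. So the private tracks have at most
$k\cdot 4kr^{k-1}\cdot\ell=N$ arcs. There are at most $\sum_{p=1}^k r^{k+1-p}\le 2r^k$ sweeps, and each has $kr^k$ hops. So there
are at most $2kr^{2k}\le N$ hops. This proves the first bound.

For $1\le p\le k$, the number of positions covered by the intervals of rank $p$ is
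\[ \ell\left(1-\frac{k+2}{r}\right)^{k+1-p}\ \ge\ \ell\left(1-\frac{k(k+2)}{4k^2}\right)\ \ge\ \frac{\ell}{2}. \]
The sweep of an interval with $w$ positions has $r^k$ routes, each with $kw$ arcs. So every rank contributes at least
$kr^k\ell/2=kN/2$ to the length of the schedule. \qed
\end{proof}

\paragraph{\bf Proof of Theorem~\ref{thm:first}.}
Given a large $n$, let $k$ be the largest even integer such that $N=(4k^2)^{2k+1}$ satisfies $1200N^3\le n$. Since
$\log N=\Theta(k\log k)$, we have $k=\Theta(\log n/\log\log n)$. Let $m\le 3N$ be the number of arcs of $D_k$ and let
$\lambda=\lfloor n/(6N)\rfloor$. Then $\lambda\ge 200N^2>20m^2$.

Build $G^*$ from $D_k$ and the schedule of Theorem~\ref{thm:main}. It has maximum degree~3, at most $2\lambda m\le n$ clients, and
equally many servers. Add isolated edges, whose clients arrive last, to bring both numbers to exactly $n$. By
Theorem~\ref{thm:simulate} and Lemma~\ref{lem:count}, with probability at least $1/2$ the number of replacements is at least
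\[ \lambda\cdot\frac{k^2N}{2}\ \ge\ \frac{n}{12N}\cdot\frac{k^2N}{2}\ =\ \frac{nk^2}{24}\ =\
\Omega\left(\frac{n\log^2 n}{(\log\log n)^2}\right), \]
whichever tie-breaking rule is used. \qed

\end{document}
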